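\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\lie}{\mathfrak}
\newcommand{\tg}{\widetilde{\lie g}}
\newcommand{\tn}{\widetilde{\lie n}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\newcommand{\tR}{\widetilde R}
\newcommand{\posreal}{\Delta_{re}^+}
\newcommand{\posimag}{\Delta_{im}^+}
\newcommand{\mcd}{\mathcal{D}_{\!\lambda\mu}^{\nu}}
\newcommand{\lrw}{c_{\lambda\mu}^\nu(w)}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

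\begin{document}

\title{Kostant--Kumar modules: the presentation via one extra simple root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta, Raghavan and Viswanath described the Kostant--Kumar module
$K(\lambda,w,\mu)$ by generators and relations when the underlying Lie algebra
is finite-dimensional semisimple or symmetric Kac--Moody. We give a short proof
that works for every symmetrizable Kac--Moody algebra. Once a simple root is
adjoined, $v_\lambda\otimes V_w(\mu)$ becomes a graded piece of an ordinary
Demazure module, and the theorem follows from the classical relations for
Demazure modules by $\lie{sl}_2$ calculations. Neither excellent filtrations nor
Kumar's restriction theorem is needed. We also give a direct proof of the
formula of the same authors for the multiplicities in $K(\lambda,w,\mu)$.
\end{abstract}

\maketitle

\section{Introduction}

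Fix a complex symmetrizable Kac--Moody algebra $\lie g$, dominant integral
weights $\lambda,\mu$, and an element $w$ of the Weyl group. Inside the tensor
product of the irreducible modules $V(\lambda)$ and $V(\mu)$, the product of the
extremal vectors of weights $\lambda$ and $w\mu$ generates the
\emph{Kostant--Kumar module}
\[
   K(\lambda,w,\mu):=U(\lie g)\,(v_\lambda\otimes v_{w\mu})
   \;\subseteq\; V(\lambda)\otimes V(\mu).
\]
These modules are central to the work of Kumar \cite{Kum} and Mathieu \cite{M} on
the Parthasarathy--Ranga Rao--Varadarajan conjecture. Gupta, Raghavan and
Viswanath \cite{GRV} recently proved two theorems about them. One computes their
multiplicities, and the other gives their defining relations. The second is the
deeper of the two and is the main subject of this note. We reprove both.

\medskip
\noindent\textbf{I. Multiplicities.}
Theorem 3.8 of \cite{GRV} obtains the multiplicity of $V(\nu)$ in
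$K(\lambda,w,\mu)$ by projecting a classical multiplicity space orthogonally
onto the Demazure module $V_w(\mu)=U(\lie b)v_{w\mu}$. We read this off from the
$\lie n^-$-coinvariants of the tensor product (Theorem~\ref{thm:mult}).

\medskip
\noindent\textbf{II. The presentation.}
Theorem 4.2 of \cite{GRV} lists generators for the annihilator of
$v_\lambda\otimes v_{w\mu}$, assuming that $\lie g$ is finite-dimensional or has
a symmetric Cartan matrix. The proof there starts from the presentation of
Demazure modules due to Joseph \cite{J}, Polo \cite{P} and Mathieu \cite{M}. Its
crux is that every $\lie b$-linear map $v_\lambda\otimes V_w(\mu)\to V(\nu)$
extends to $K(\lambda,w,\mu)$. In finite type this is a geometric theorem of
Kumar \cite{Kum}. In the symmetric case it is deduced from the existence of an
excellent filtration of $v_\lambda\otimes V_w(\mu)$ whose layers match the
irreducible summands of $K(\lambda,w,\mu)$; see \cite[Proposition 4.8]{GRV}. The
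proof is finished by placing the abstractly presented module in category
$\mathcal O$ and comparing multiplicities.

Of these ingredients we keep only the first, the presentation of Demazure
modules. We obtain the theorem for all symmetrizable $\lie g$
(Theorem~\ref{thm:main}), as the authors of \cite{GRV} expected should be
possible. The idea is to enlarge $\lie g$ to a Kac--Moody algebra $\tg$ with one
more simple root $\alpha_0$, which restricts to $-\lambda$. The new generator
$f_0$ then behaves like $v_\lambda$, and
\[
   v_\lambda\otimes V_w(\mu)\;\cong\; f_0\,V_w(\mu)
\]
is a $\lie b$-stable direct summand of a Demazure module for $\tg$. For a
Demazure module, the extension property follows from the defining relations. It
is then inherited by the summand.

\medskip
\noindent\textbf{III. Related work.}
Enlarging the Cartan matrix is an established device. That $f_0$ generates an
irreducible $\lie g$-module is classical; see \cite{BKM}. Framed or
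``thickened'' Cartan data were used to study tensor products and their canonical
bases by Li \cite{Li}, Fang and Lan \cite{FLa}, and Fang and He \cite{FH}, and to
study twisted products of flag varieties by Bao and He \cite{BH}.
Proposition~\ref{prop:parabolic} is a variant of the presentation of stable
affine Demazure modules by Fourier and Littelmann \cite{FLi}, and
Proposition~\ref{prop:extend} is in the spirit of Joseph's Demazure functors
\cite{J}. The plan of deducing the presentation from an extension theorem comes
from \cite{GRV}. The contribution of this note is to get that extension theorem
from a single Demazure module of the larger algebra.

\medskip
\noindent\textbf{Organization of the paper:}
Section~\ref{sec:prelim} collects textbook facts. Section~\ref{sec:mult} treats
multiplicities and is not used afterwards. The presentation is stated in
Section~\ref{sec:statement} and proved in
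Sections~\ref{sec:bigger}--\ref{sec:end}. No result of \cite{GRV} is assumed.

\medskip
\noindent\textbf{Tool disclosure:} This note was written by an AI system. The
proofs involve no machine computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
Write $\lie g=\lie n^-\oplus\lie h\oplus\lie n$ and $\lie b=\lie h\oplus\lie n$.
For $1\le i\le\ell$ we have simple roots $\alpha_i$, simple coroots
$\alpha_i^\vee$, simple reflections $s_i\in W$ and Chevalley generators
$e_i,f_i$. The Cartan matrix has entries
$a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. We require the simple roots, and
the simple coroots, to be linearly independent, but we do not require
$\dim\lie h$ to be minimal. Compared with \cite{Kac} this only adds a central
direct summand to $\lie g$, which acts by scalars on highest weight modules.

The positive real and imaginary roots form the sets $\posreal$ and $\posimag$.
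For $\alpha\in\posreal$, choose nonzero root vectors
$e_\alpha\in\lie g_\alpha$ and $f_\alpha\in\lie g_{-\alpha}$. Let $P^+$ be the
set of dominant integral weights. For $\mu\in P^+$ and $\xi\in W\mu$, the symbol
$v_\xi$ denotes a nonzero vector in the one-dimensional space $V(\mu)_\xi$.

A $\lie g$-module is \emph{integrable} if $\lie h$ acts diagonalizably and all
$e_i,f_i$ act locally nilpotently. It need not lie in category $\mathcal O$.
Under the copy of $\lie{sl}_2$ attached to any real root, such a module is a
direct sum of finite-dimensional irreducibles.

\subsection{}
We use the following facts from \cite{Kac}. In (B) and (C),
$\lie a\supseteq\lie g$ is a Lie algebra that is integrable under $\ad\lie g$.
\begin{enumerate}
\item[(A)] For $\lambda\in P^+$, the module $V(\lambda)$ is the quotient of the
Verma module by the submodule generated by the vectors
$f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}v_\lambda$
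\cite[Corollary 10.4]{Kac}.
\item[(B)] If an $\lie a$-module is generated by an $\lie h$-weight vector that
is killed by powers of all the $e_i$ and $f_i$, then it is integrable over
$\lie g$ \cite[Lemma 3.4]{Kac}.
\item[(C)] On an $\lie a$-module $X$ that is integrable over $\lie g$, the
invertible operator $r_i=\exp(f_i)\exp(-e_i)\exp(f_i)$ sends weight $\gamma$ to
weight $s_i\gamma$. It satisfies $r_i(zx)=r_i(z)\,r_i(x)$ for $z\in\lie a$ and
$x\in X$ \cite[\S3.8]{Kac}.
\end{enumerate}

\begin{lemma}\label{lem:sl2}
Let $x$ be a vector of weight $c$ in a direct sum of finite-dimensional
$\lie{sl}_2$-modules, and let $p\ge\max(0,-c)$. If $e^{p+1}x=0$, then
$f^{c+p+1}x=0$.
\end{lemma}

\begin{proof}
We may assume that $x\ne0$ lies in an irreducible module, of highest weight
$c+2j$ say. The hypothesis means that $j\le p$, and we have $f^{c+j+1}x=0$.
\end{proof}

\section{Multiplicities in Kostant--Kumar modules}\label{sec:mult}

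For $\lambda,\mu,\nu\in P^+$ and $w\in W$, let $\lrw$ be the multiplicity of
$V(\nu)$ in $K(\lambda,w,\mu)$. The space
\[
  \mcd=\bigl\{v\in V(\mu)_{\nu-\lambda}:\
  e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}v=0\text{ for all }i\bigr\}
\]
is the classical model for the multiplicity of $V(\nu)$ in the whole tensor
product \cite{PRV,JK}. Equip $V(\mu)$ with its positive definite Hermitian form,
for which $e_i$ is adjoint to $f_i$ and distinct weight spaces are orthogonal
\cite[Theorem 11.7]{Kac}. Let $\pi_w$ be the orthogonal projection onto
$V_w(\mu)$.

\begin{theorem}[{\cite[Theorem 3.8]{GRV}}]\label{thm:mult}
We have $\lrw=\dim\pi_w(\mcd)$.
\end{theorem}

\begin{proof}
Put $T=V(\lambda)\otimes V(\mu)$, $K=K(\lambda,w,\mu)$ and
$F=\sum_i f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}V(\mu)$. The
$\lie n^-$-coinvariants of $U(\lie n^-)\otimes V(\mu)$ are identified with
$V(\mu)$ by $y\otimes v\mapsto S(y)v$, where $S$ is the antipode. So by (A), the
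map $v\mapsto v_\lambda\otimes v$ induces an isomorphism
$V(\mu)/F\cong T/\lie n^-T$.

By complete reducibility \cite[Theorem 10.7]{Kac}, the space $K/\lie n^-K$ embeds
in $T/\lie n^-T$, and its $\nu$-weight space has dimension $\lrw$. Since
$K=U(\lie n^-)(v_\lambda\otimes V_w(\mu))$, its image corresponds to
$(V_w(\mu)+F)/F$. Finally, $\mcd$ is the orthogonal complement of
$F_{\nu-\lambda}$ in $V(\mu)_{\nu-\lambda}$. Hence $\lrw$ is the rank of the
pairing between $V_w(\mu)_{\nu-\lambda}$ and $\mcd$, and this rank is
$\dim\pi_w(\mcd)$.
\end{proof}

\section{The presentation of Kostant--Kumar modules}\label{sec:pres}

\subsection{Demazure modules}
For an integral weight $\gamma$ and $\alpha\in\posreal$, set
\[
  p_\alpha(\gamma)=\max(0,-\langle\gamma,\alpha^\vee\rangle),\qquad
  q_\alpha(\gamma)=\max(0,\langle\gamma,\alpha^\vee\rangle),
\]
so that $q_\alpha(\gamma)=\langle\gamma,\alpha^\vee\rangle+p_\alpha(\gamma)$. We
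write $p_i,q_i$ when $\alpha=\alpha_i$. Define
\[
  R(\gamma)=\bigl\{e_\alpha^{\,p_\alpha(\gamma)+1}:\alpha\in\posreal\bigr\}
  \;\cup\bigcup_{\beta\in\posimag}\lie g_\beta\;\subseteq\;U(\lie n).
\]
The only input beyond textbook material is the following result. It is due to
Joseph \cite{J} and Polo \cite{P} in finite type, and to Mathieu
\cite[Lemme 26]{M} in general; see also \cite[\S2.3]{FLi} and
\cite[Proposition 4.1]{GRV}.

\begin{proposition}[Joseph, Polo, Mathieu]\label{prop:JPM}
For any symmetrizable Kac--Moody algebra, any $\mu\in P^+$ and any
$\xi\in W\mu$, the annihilator of $v_\xi$ in $U(\lie n)$ is the left ideal
generated by $R(\xi)$.
\end{proposition}

This is usually stated for $U(\lie b)$, with the extra generators
$h-\langle\xi,h\rangle$. The two forms are equivalent because $R(\xi)$ consists
of weight vectors. We shall apply it both to $\lie g$ and to a larger algebra,
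which is generally of indefinite type even when $\lie g$ is finite-dimensional.

\subsection{The main theorem}\label{sec:statement}
From now on $\lie g$ is any symmetrizable Kac--Moody algebra, and
$\lambda,\mu\in P^+$ and $w\in W$ are fixed.

\begin{theorem}\label{thm:main}
The annihilator of $v_\lambda\otimes v_{w\mu}$ in $U(\lie g)$ equals the left
ideal $J$ generated by
\begin{enumerate}
\item $e_\alpha^{\,p_\alpha(w\mu)+1}$ for $\alpha\in\posreal$,
\item $f_\alpha^{\,\langle\lambda,\alpha^\vee\rangle+q_\alpha(w\mu)+1}$ for
      $\alpha\in\posreal$,
\item $\lie g_\beta$ for $\beta\in\posimag$,
\item $h-\langle\lambda+w\mu,h\rangle$ for $h\in\lie h$.
\end{enumerate}
Thus $K(\lambda,w,\mu)\cong U(\lie g)/J$.
\end{theorem}

We deduce this from the next statement. For $M=V(\nu)$ and $\lie g$ of finite or
symmetric type, it is the content of \cite[Theorem 4.6]{GRV}.

\begin{theorem}\label{thm:ext}
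Let $M$ be an integrable $\lie g$-module. Every $\lie b$-linear map
$\varphi\colon v_\lambda\otimes V_w(\mu)\to M$ extends to a $\lie g$-linear map
$K(\lambda,w,\mu)\to M$.
\end{theorem}

\subsection{Adjoining a simple root}\label{sec:bigger}
Choose positive integers $\varepsilon_i$ with
$\varepsilon_ia_{ij}=\varepsilon_ja_{ji}$. On the space
$\lie h\oplus\mathbb C\alpha_0^\vee\oplus\mathbb Cd$, extend
$\alpha_1,\dots,\alpha_\ell$ and define two new functionals $\alpha_0$ and
$\Lambda$ by the table
\[
\begin{array}{c|ccc}
   & \text{on }\lie h & \text{on }\alpha_0^\vee & \text{on }d\\ \hline
 \alpha_i & \alpha_i & -\varepsilon_i\langle\lambda,\alpha_i^\vee\rangle & 0\\
 \alpha_0 & -\lambda & 2 & 1\\
 \Lambda  & \mu & 1 & 0
\end{array}
\]
The new Cartan entries are $a_{i0}=-\langle\lambda,\alpha_i^\vee\rangle$ and
$a_{0i}=\varepsilon_ia_{i0}$. So $(a_{ij})_{0\le i,j\le\ell}$ is a generalized
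Cartan matrix, symmetrized by taking $\varepsilon_0=1$. Let $\tg$ be the
Kac--Moody algebra of these data, and let $\tn$, $\tW$, $\tR(\cdot)$ be the
analogues of $\lie n$, $W$, $R(\cdot)$. The weight $\Lambda$ is dominant
integral; let $\tV$ be the irreducible $\tg$-module of highest weight $\Lambda$.
The index $i$ will always run over $1,\dots,\ell$.

The elements $e_i,f_i$ and the space $\lie h$ generate a copy of $\lie g$ in
$\tg$, which commutes with $d$. Let $\lie u$ be the sum of the eigenspaces of
$\ad d$ with positive eigenvalue. Then $\lie g$ normalizes $\lie u$, and
$\tn=\lie n\oplus\lie u$. We shall work with the subalgebras
\[
   \lie p=\lie g\oplus\lie u
   \qquad\text{and}\qquad
   \lie b'=\lie b\oplus\lie u=\lie h\oplus\tn .
\]

\subsection{}
The first step is to pass from $\tn$ to $\lie p$ in Proposition~\ref{prop:JPM}.

\begin{proposition}\label{prop:parabolic}
Let $\xi\in\tW\Lambda$. The annihilator of $v_\xi\in\tV$ in $U(\lie p)$ is the
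left ideal $L$ generated by $\tR(\xi)$, the elements $h-\langle\xi,h\rangle$ for
$h\in\lie h$, and the elements $f_i^{\,q_i(\xi)+1}$.
\end{proposition}

\begin{proof}
These elements kill $v_\xi$, by Proposition~\ref{prop:JPM} and
Lemma~\ref{lem:sl2}. So there is a $\lie p$-linear map
$\pi\colon X:=U(\lie p)/L\to\tV$ sending $x_0:=1+L$ to $v_\xi$. We must show
that $\pi$ is injective. By (B), $X$ is integrable over $\lie g$.

Call $x\in X$ \emph{good} if there is $\eta\in\tW\Lambda$ such that $x$ has
$\lie h$-weight $\eta|_{\lie h}$, $\tR(\eta)x=0$, and $\pi(x)$ is a nonzero
multiple of $v_\eta$. For example, $x_0$ is good. If $x$ is good, then $\pi$ is
injective on $U(\tn)x$, by Proposition~\ref{prop:JPM} for $\tg$.

We claim that for each good $x$ and each $i$ there is a good $x'$ with
\[
   x\in U(\tn)x'\qquad\text{and}\qquad f_ix'=0 .
\]
Put $c=\langle\eta,\alpha_i^\vee\rangle$. If $c\le0$, then $e_i^{1-c}x=0$, so
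$f_ix=0$ by Lemma~\ref{lem:sl2}, and we take $x'=x$. If $c>0$, then $e_ix=0$, so
$x$ generates an irreducible $\lie{sl}_2$-module of highest weight $c$. Take
$x'=r_ix$, a lowest weight vector of that module. Then $f_ix'=0$, the vector $x$
is a multiple of $e_i^cx'$, and $e_i^{c+1}x'=0$. The last equation is the
relation of $\tR(s_i\eta)$ belonging to $\alpha_i$. The other relations of
$\tR(s_i\eta)$ follow from those of $\tR(\eta)$ by (C), because $s_i$ permutes
the positive roots of $\tg$ other than $\alpha_i$, preserves the imaginary ones,
and satisfies $p_{s_i\alpha}(s_i\eta)=p_\alpha(\eta)$. As $\pi(x')=r_i\pi(x)$,
the vector $x'$ is good. This proves the claim.

The space $U(\tn)x'$ is stable under $\lie h$. It is also stable under $f_i$,
since $f_ix'=0$ and $[f_i,\tn]\subseteq\tn+\mathbb C\alpha_i^\vee$. Now apply the
claim repeatedly, starting from $x_0$ and letting $i$ run cyclically through
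$1,\dots,\ell$. We get a chain
\[
   U(\tn)x_0\subseteq U(\tn)x_1\subseteq U(\tn)x_2\subseteq\cdots
\]
with all $x_t$ good, in which each $f_i$ preserves infinitely many terms. The
union is therefore a $\lie p$-submodule containing $x_0$, so it is $X$. Since
$\pi$ is injective on every term, it is injective.
\end{proof}

\subsection{}
Next we prove the extension property for Demazure modules of $\tg$.

\begin{proposition}\label{prop:extend}
Let $\xi\in\tW\Lambda$, and let $M$ be an integrable $\lie g$-module. Every
$\lie b$-linear map $\psi\colon U(\tn)v_\xi\to M$ extends to a $\lie g$-linear
map $U(\lie p)v_\xi\to M$.
\end{proposition}

\begin{proof}
By the PBW theorem, $U(\lie p)=U(\lie g)\otimes U(\lie u)$. So we may define a
map $\Theta\colon U(\lie p)\to M$, linear for left multiplication by
$U(\lie g)$, by
\[
   \Theta(ya)=y\,\psi(av_\xi)\qquad(y\in U(\lie g),\ a\in U(\lie u)).
\]
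Because $\psi$ is $\lie b$-linear, this formula holds for all
$a\in U(\lie b)U(\lie u)=U(\lie b')$. Consequently
\begin{equation}\label{eq:kill}
   \Theta\bigl(U(\lie p)\,r\bigr)=0
   \quad\text{whenever } r\in U(\lie b')\text{ and } rv_\xi=0 .
\end{equation}
It suffices to show that $\Theta(L)=0$. Indeed, by
Proposition~\ref{prop:parabolic}, $\Theta$ then descends to the required map on
$U(\lie p)v_\xi$. In view of \eqref{eq:kill}, all that remains is to check that
$\Theta(af_i^{\,q_i(\xi)+1})=0$ for $a\in U(\lie u)$.

Let $\lie s$ be the span of $e_i,\alpha_i^\vee,f_i$. Choose a finite-dimensional
$\ad\lie s$-stable subspace $A\subseteq U(\lie u)$ containing $a$. For
$y\in U(\lie s)$, define $\theta_y\in\Hom_{\mathbb C}(A,M)$ by
$\theta_y(a')=\Theta(a'y)$. For $z\in\lie s$, the usual action on
$\Hom_{\mathbb C}(A,M)$ gives
\[
  (z\cdot\theta_y)(a')=z\,\Theta(a'y)-\Theta([z,a']y)=\Theta(a'zy)
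  =\theta_{zy}(a').
\]
Hence $\theta_y=y\cdot\theta_1$. By \eqref{eq:kill}, the vector $\theta_1$ has
weight $\langle\xi,\alpha_i^\vee\rangle$ and is killed by $e_i^{\,p_i(\xi)+1}$.
The module $\Hom_{\mathbb C}(A,M)\cong A^*\otimes M$ is a direct sum of
finite-dimensional $\lie s$-modules, so Lemma~\ref{lem:sl2} gives
$f_i^{\,q_i(\xi)+1}\cdot\theta_1=0$. Evaluating at $a$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
The vector $f_0\in\tg$ has $\lie h$-weight $\lambda$ and commutes with every
$e_i$. It is killed by $(\ad f_i)^{\langle\lambda,\alpha_i^\vee\rangle+1}$, by the
Serre relations. By (A), we may identify $V(\lambda)$ with the
$\lie g$-submodule of $\tg$ generated by $v_\lambda=f_0$. Likewise, we identify
$V(\mu)$ with $U(\lie g)v_\Lambda\subseteq\tV$, so that $v_{w\mu}=v_{w\Lambda}$.
The action of $\tg$ on $\tV$ then gives a $\lie g$-linear map
\[
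   \iota\colon V(\lambda)\otimes V(\mu)\to\tV,\qquad
   \iota(v_\lambda\otimes z)=f_0z .
\]

Let $Z=V_w(\mu)=U(\lie n)v_{w\Lambda}$. It is spanned by weight vectors of $\tV$
with weights of the form $\Lambda-\sum_{i=1}^\ell n_i\alpha_i$, where $n_i\ge0$.
Such a vector $z$ satisfies $dz=0$, $e_0z=0$ and $\alpha_0^\vee z=cz$ for some
integer $c\ge1$. Therefore
\begin{equation}\label{eq:string}
   e_0f_0^{\,j}z=j(c-j+1)\,f_0^{\,j-1}z\qquad(j\ge1).
\end{equation}
Taking $j=1$, we see that $f_0$ is injective on $Z$. So $\iota$ restricts to an
isomorphism of $\lie b$-modules $v_\lambda\otimes Z\to f_0Z$.

Consider
\[
   Y=\bigoplus_{j\ge0}f_0^{\,j}Z\;\subseteq\;\tV .
\]
The sum is direct because $d$ acts on $f_0^{\,j}Z$ by $-j$. Each summand is
$\lie b$-stable because $f_0$ is a weight vector commuting with $\lie n$. We can
thus define a $\lie b$-linear map $\psi\colon Y\to M$ by
\[
   \psi(f_0z)=\varphi(v_\lambda\otimes z)\quad(z\in Z),\qquad
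   \psi(f_0^{\,j}Z)=0\quad(j\ne1).
\]

Put $k=\langle w\Lambda,\alpha_0^\vee\rangle\ge1$ and $\xi=s_0w\Lambda$. We may
take $v_\xi=f_0^{\,k}v_{w\mu}\in Y$. By \eqref{eq:string}, $Y$ is stable under
$e_0$, hence under $\tn$. Also by \eqref{eq:string}, $e_0^{\,k-1}v_\xi$ is a
nonzero multiple of $f_0v_{w\mu}$, and this vector generates $f_0Z$ under
$\lie n$. Thus
\[
   f_0Z\;\subseteq\;U(\tn)v_\xi\;\subseteq\;Y .
\]
By Proposition~\ref{prop:extend}, the restriction of $\psi$ to $U(\tn)v_\xi$
extends to a $\lie g$-linear map $\Psi\colon U(\lie p)v_\xi\to M$. Since $\iota$
maps $K(\lambda,w,\mu)$ onto
$U(\lie g)f_0v_{w\mu}\subseteq U(\lie p)v_\xi$, the composite $\Psi\circ\iota$ is
defined on $K(\lambda,w,\mu)$. It is $\lie g$-linear and extends $\varphi$. \qed

\begin{example}
Let $\lie g=\lie{sl}_2$, let $\lambda=\mu$ be the fundamental weight, and let
$w=s_1$. Up to a central summand, $\tg=\lie{sl}_3$ and $\tV$ is its adjoint
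module. Here $k=2$ and $v_\xi$ is a multiple of $f_0$. The Demazure module
$U(\tn)v_\xi$ has three graded pieces, with bases
\[
  \{[e_1,e_0],\,e_0\},\qquad\{e_1,\,\alpha_0^\vee\},\qquad\{f_0\}.
\]
The middle piece is $v_\lambda\otimes V_w(\mu)$. The $\lie g$-module it generates
is $\lie{gl}_2\cong V(\lambda)\otimes V(\mu)$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}
Write $v=v_\lambda\otimes v_{w\mu}$. For $a\in U(\lie n)$ we have
$av=v_\lambda\otimes av_{w\mu}$, so the generators (1) and (3) of $J$ kill $v$.
So do the generators (4). Lemma~\ref{lem:sl2}, with
$c=\langle\lambda+w\mu,\alpha^\vee\rangle$ and $p=p_\alpha(w\mu)$, shows that the
generators (2) kill $v$ as well. Hence $J\subseteq\ann v$.

Conversely, let $M=U(\lie g)/J$ and $m=1+J$. By (B), $M$ is integrable. The
vector $m$ has weight $\lambda+w\mu$ and is killed by $R(w\mu)$. By
Proposition~\ref{prop:JPM}, the rule $av\mapsto am$, for $a\in U(\lie n)$,
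defines a $\lie b$-linear map $v_\lambda\otimes V_w(\mu)\to M$.
Theorem~\ref{thm:ext} extends it to a $\lie g$-linear map
$K(\lambda,w,\mu)\to M$ sending $v$ to $m$. Hence
$\ann v\subseteq\ann m=J$. \qed

\begin{rem}
In the last paragraph, the generators (2) served only to make $M$ integrable. So
it is enough to impose them for simple roots $\alpha$.
\end{rem}

\end{document}
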